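\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A Sturm bound for modular forms of all weights at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

Let~$\Gamma$ be a group of index~$\mu$ lying between~$\Gamma_1(N)$ and~$\Gamma_0(N)$. We show that a congruence between sums of modular forms on~$\Gamma$, of any weights up to~$k$, holds as soon as it holds for the first~$O(\mu(k+\log\mu)^2)$ Fourier coefficients. The summands may have arbitrary denominators, the modulus is arbitrary, and the implied constant is absolute. For~$k\ge\log\mu$ the bound is best possible up to this constant.

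We prove the corresponding bound for quasimodular forms, and a converse in even level. We then deduce generators for the lattice of Hecke operators in all weights up to~$k$, and a finite test for polynomial congruences between overconvergent modular forms.

\section{Introduction}

\begin{definition}
Let~$\Gamma_1(N)\subseteq\Gamma\subseteq\Gamma_0(N)$, and let~$\mu$ be the index of the image of~$\Gamma$ in~$\mathrm{PSL}_2(\Z)$. Write~$M_j(\Gamma,\Q)$ for the modular forms of weight~$j$ with rational $q$-expansion, and put~$E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n$. For integers~$k,s\ge0$ we define
\[
Q_{k,s}:=\sum_{\substack{0\le a\le s\\ j\ge0,\ j+2a\le k}}M_j(\Gamma,\Q)\cdot E_2^a\ \subset\ \Q[[q]],
\qquad D_{k,s}:=Q_{k,s}\cap\Z[[q]].
\]
The elements of~$D_{k,0}$ are the \emph{divided congruences} of weight at most~$k$. The \emph{truncation map}~$t_n:D_{k,s}\to\Z^{n+1}$ sends~$\sum a_mq^m$ to~$(a_0,\ldots,a_n)$.
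\end{definition}

Only the sum is required to be integral. For example~$(E_4-1)/240$ lies in~$D_{4,0}$, although its components of weights~$0$ and~$4$ do not. Thus~$D_{k,0}$ records every linear congruence, to every modulus, among forms of weights at most~$k$. Our main result says how many coefficients are needed to see these congruences.

\begin{theorem}
\label{main}
There are absolute constants~$C,c>0$ such that the following statements hold for all~$\Gamma$, all~$k\ge1$ and all~$0\le s\le k/2$.
\begin{enumerate}
\item If~$n\ge C\mu(s+1)(k+\log\mu)^2$, then~$t_n$ is injective and its cokernel is torsion-free.
\item If~$N$ is even, $k\ge C(1+\log\mu)$ and~$n\le c\mu(s+1)k^2$, then~$t_n$ is surjective.
\end{enumerate}
\end{theorem}

In the first case~$t_n$ has a left inverse over~$\Z$. Hence, for every prime~$p$ and every~$f=\sum a_mq^m$ in~$Q_{k,s}\otimes\C_p$, we have
\begin{equation}
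\label{valuation}
\inf_{m\ge0}v_p(a_m)=\min_{0\le m\le n}v_p(a_m).
\end{equation}
The rank of~$D_{k,s}$ has order of magnitude~$\mu(s+1)k^2$ for~$k\ge24$. So, when also~$k\ge\log\mu$, neither part of the theorem can be improved except in its constant.

We give two consequences. The first concerns Hecke operators.

\begin{corollary}
\label{hecke}
Let~$H_k$ be the additive group generated by all the Hecke operators~$T_m$, $m\ge1$, acting on~$\bigoplus_{j\le k}S_j(\Gamma)$. There are absolute constants~$C,c>0$ such that~$H_k$ is generated by the~$T_m$ with~$m\le C\mu(k+\log\mu)^2$. If~$N$ is even and~$k\ge C(1+\log\mu)$, then the~$T_m$ with~$m\le c\mu k^2$ form part of a $\Z$-basis of~$H_k$.
\end{corollary}

The second concerns $p$-adic forms. We write~$\OO$ for the ring of integers of~$\C_p$.

\begin{corollary}
\label{overconvergent}
Let~$F_1,\ldots,F_r\in\OO[[q]]$, where each~$F_i$ is either a classical modular form on some~$\Gamma_1(M)$, or an overconvergent form of integral weight and level~$\Gamma_1(M)$ with~$p\nmid M$. There is a constant~$B$, depending only on~$p$ and the~$F_i$, with the following property.

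Let~$P\in\OO[X_1,\ldots,X_r]$ have degree at most~$m$, and let~$j\ge1$. If the coefficient of~$q^n$ in~$P(F_1,\ldots,F_r)$ is divisible by~$p^j$ for all~$n\le B(m+j)^2$, then it is divisible by~$p^j$ for all~$n$.
\end{corollary}

The exponent~$2$ does not depend on the number of forms or on their weights.

These results fall short of the main open questions raised by the work recalled below. They determine no new slopes, and they say nothing about the degrees over~$\Q$ of the coefficient fields of eigenforms. Also, our constants are effective, but too large for use in computations.

\section{Previous work}

Kilford~\cite{kilford} computed all the $2$-adic slopes in levels~$4$ and~$8$ with primitive character, and deduced that the normalised eigenforms in these spaces have coefficients in~$\Q_2$. Buzzard and Kilford~\cite{buzzard-kilford} showed how such forms, of varying weights, fit together in families near the boundary of weight space. Families of this kind amount to congruences which involve many weights at once. The explicit identities in~\cite{kilford} are checked by means of the following theorem, which applies to one weight at a time.

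\begin{theorem}[Sturm~\cite{sturm}]
Let~$f=\sum a_nq^n\in M_k(\Gamma,\Q)$ have integer coefficients, and let~$p$ be a prime. If~$p$ divides~$a_n$ for all~$n\le k\mu/12$, then~$p$ divides every~$a_n$.
\end{theorem}

Agashe and Stein~\cite{agashe-stein} deduced from this the analogue, for a single weight, of the first part of Corollary~\ref{hecke}. Chen, Kiming and Rasmussen~\cite{ckr} gave finite criteria for congruences modulo~$p^m$ between two eigenforms of different weights.

Divided congruences were introduced by Katz~\cite{katz-higher}, who related them to functions on the Igusa tower. Eigenforms among them have been studied by Chen, Kiming and Wiese~\cite{ckw}. One can bring forms of congruent weights to a common weight modulo~$p^m$ by multiplying by powers of an Eisenstein series. However, the weight which results, and hence the bound given by Sturm's theorem, grows in general with~$p^m$. We do not know of an earlier published bound for divided congruences which is polynomial in~$k$ and independent of the modulus.

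In characteristic~$0$ and level~$1$ there is a sharp result, which is a central step in the proof that~$\pi$ and~$e^\pi$ are algebraically independent.

\begin{theorem}[Nesterenko~\cite{nesterenko}]
Let~$P\in\C[z,x_1,x_2,x_3]$ be nonzero, of degree at most~$L_1\ge1$ in~$z$ and at most~$L_2\ge1$ in each~$x_i$. Then~$P(q,E_2,E_4,E_6)$ vanishes at~$q=0$ to order~$O(L_1L_2^3)$.
\end{theorem}

Nesterenko's proof uses the differential equations satisfied by the Eisenstein series, and it does not control congruences. Theorem~\ref{main} gives an integral version, at every level, of the case in which~$P$ does not involve~$z$. For instance, a polynomial of degree~$L\ge1$ in~$E_2,E_4,E_6$ over~$\F_p$ either has $q$-expansion zero or vanishes to order~$O(L^3)$, uniformly in~$p$. Our proof uses the operator~$U_2$ in place of differential equations, whichever prime~$p$ is being considered.

\section{Divided congruences}

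We first estimate the rank of~$D_{k,s}$. The space~$M_j(\Gamma)$ has a basis with integer $q$-expansions; see~\cite{diamond-im}, Section~12.3. Since some truncation is injective on the finite-dimensional space~$Q_{k,s}$, the group~$D_{k,s}$ is free of rank~$r(k,s):=\dim Q_{k,s}$.

\begin{lemma}
\label{rank}
The sum which defines~$Q_{k,s}$ is direct. For~$k\ge1$ and~$s\ge0$ we have
\[
r(k,s)\le3\mu(s+1)k^2.
\]
There is an absolute constant~$c_0>0$ such that~$r(k,s)\ge c_0\mu(s+1)k^2$ whenever~$k\ge24$ and~$0\le s\le k/2$.
\end{lemma}

Suppose that~$\sum f_{j,a}E_2^a=0$, where~$f_{j,a}$ has weight~$j$. Fix~$\tau$ in the upper half plane, and evaluate the relation at~$\gamma\tau$, where~$\gamma\in\Gamma$ has bottom row~$(u,v)$. With~$X=u\tau+v$ and~$Y=6u/(\pi\sqrt{-1}\,X)$ we obtain
\[
\sum_{j,a}f_{j,a}(\tau)\,X^{j+2a}\,(E_2(\tau)+Y)^a=0.
\]
The bottom rows are Zariski dense in~$\C^2$, and therefore so are the pairs~$(X,Y)$. Hence every~$f_{j,a}(\tau)$ is zero.

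The valence formula gives~$\dim M_j(\Gamma)\le j\mu/12+1$, and this yields the upper bound. If~$j$ is a positive multiple of~$12$, then the Riemann--Roch theorem gives~$\dim M_j(\Gamma)\ge(j-1)\mu/12$. We obtain the lower bound by summing over such~$j\le k/2$ and over~$0\le a\le s/2$.\qed

\medskip
We now fix a prime~$p$. No constant in the proof of Theorem~\ref{main} will depend on it.

\begin{definition}
Let~$S_{k,s}$ be the set of orders of vanishing at~$q=0$ of the nonzero series in the image of~$D_{k,s}$ in~$\F_p[[q]]$.
\end{definition}

These sets increase with~$k$ and~$s$, and they contain~$0$. We need only three further facts about them.

\begin{lemma}
\label{orders}
\begin{enumerate}
\item The set~$S_{k,s}$ has exactly~$r(k,s)$ elements.
\item We have~$S_{k,s}+S_{k',s'}\subseteq S_{k+k',s+s'}$.
\item If~$N$ is even and~$x\in S_{k,s}$, then~$\lceil x/2\rceil\in S_{k+12,s}$.
\end{enumerate}
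\end{lemma}

If~$f\in D_{k,s}$ reduces to zero, then~$f/p\in D_{k,s}$ by definition. The image of~$D_{k,s}$ in~$\F_p[[q]]$ therefore has dimension~$r(k,s)$. A basis in echelon form shows that it has the same number of distinct orders. The second statement holds because~$D_{k,s}D_{k',s'}\subseteq D_{k+k',s+s'}$.

For the third, let~$U(\sum a_nq^n)=\sum a_{2n}q^n$ and~$V(\sum a_nq^n)=\sum a_nq^{2n}$. As~$N$ is even, $U$ preserves each~$M_j(\Gamma,\Q)$, and~$E_2-2V(E_2)$ lies in~$M_2(\Gamma,\Q)$. Hence~$Q_{k,s}$ is also spanned by the series~$g\cdot V(E_2)^a$ with~$g\in M_j(\Gamma,\Q)$, $a\le s$ and~$j+2a\le k$. The identity
\[
U\bigl(g\cdot V(E_2)^a\bigr)=U(g)\cdot E_2^a
\]
shows that~$U$ preserves~$Q_{k,s}$, and so it preserves~$D_{k,s}$.

Let~$f\in D_{k,s}$ have order~$x$ modulo~$p$. If~$x$ is even, then~$U(f)$ has order~$x/2$ modulo~$p$. If~$x$ is odd, then~$U(\Delta f)$ has order~$(x+1)/2$ modulo~$p$, where~$\Delta=q-24q^2+\cdots$ is the cusp form of weight~$12$ and level~$1$.\qed

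\medskip
Lemmas~\ref{rank} and~\ref{orders} say that the sets~$S_{k,s}$ grow slowly under addition and are nearly closed under halving. The next theorem shows that such a set cannot contain a very large element. We write~$hA$ for the set of sums of~$h$ elements of~$A$, with repetitions allowed.

\begin{theorem}
\label{sets}
For each~$L\ge1$ there is a constant~$C(L)$ with the following property. Let~$A$ be a finite set of integers containing~$0$. Assume that
\begin{enumerate}
\item $|hA|\le Lh^3|A|$ for all~$h\ge1$;
\item $A$ contains positive integers~$x_0,\ldots,x_t$ with~$x_0=1$ and~$x_{i+1}\le2x_i$ for~$0\le i<t$.
\end{enumerate}
Then~$x_t\le C(L)\,|A|$.
\end{theorem}

We postpone the proof to the next section, and derive from it the results stated in the introduction.

\medskip
\noindent\emph{Proof of Theorem~\ref{main}, part~1.}
It is enough to show that~$t_n$ is injective modulo every prime~$p$. So we must bound each~$\nu\in S_{k,s}$ by~$C\mu(s+1)(k+\log\mu)^2$. If~$N$ is odd, we replace~$\Gamma$ by~$\Gamma\cap\Gamma_0(2)$. This enlarges~$S_{k,s}$ and multiplies~$\mu$ by~$3$. We may therefore assume that~$N$ is even, and also that~$\nu\ge1$.

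Put
\[
t=\lceil\log_2\nu\rceil,\qquad K=k+12t+24,\qquad A=S_{K,s}.
\]
By Lemma~\ref{orders}, the set~$A$ contains the integers~$x_i=\lceil\nu/2^{t-i}\rceil$ for~$0\le i\le t$. They satisfy~$x_0=1$, $x_t=\nu$ and~$x_{i+1}\le2x_i$. Also~$hA\subseteq S_{hK,hs}$, so Lemma~\ref{rank} gives
\[
|hA|\le3\mu(hs+1)h^2K^2\le(3/c_0)\,h^3|A|.
\]
Theorem~\ref{sets} thus applies with an absolute value of~$L$, and we find that
\begin{equation}
\label{implicit}
\nu\ll\mu(s+1)(k+\log\nu)^2,
\end{equation}
with an absolute implied constant.

Since~$(k+\log\nu)^2\ll k^2\nu^{1/2}$, we first obtain~$\nu\ll\mu^2(s+1)^2k^4$. As~$s\le k/2$, this gives~$\log\nu\ll k+\log\mu$. Substituting in~\eqref{implicit} proves the required bound.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{main}, part~2.}
If~$S_{k,s}$ contains~$0,1,\ldots,n$, then~$t_n$ is surjective modulo~$p$. So it is enough to prove this inclusion for every~$p$.

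Take integers~$k_0\ge\max(24,\log\mu)$ and~$0\le s_0\le k_0/2$, and put~$R=r(k_0,s_0)\ge2$. By part~1 and Lemma~\ref{rank}, there is an absolute integer~$C_1\ge1$ such that
\[
S_{k_0,s_0}\subseteq[0,Y],\qquad\text{where }Y=C_1R.
\]
Let~$t=\lceil\log_2Y\rceil$, so that~$t\ll k_0$, and let~$A=S_{k_0+12t,s_0}$.

Given an integer~$y$ with~$1\le y\le Y$, let~$i\ge0$ be the least integer with~$Y/2^i\le y$. Then~$i\le t$ and~$2^i<2Y/y$. The map~$x\mapsto\lceil x/2^i\rceil$ sends the~$R-1$ positive elements of~$S_{k_0,s_0}$ into~$A\cap[1,y]$, and its fibres have at most~$2^i$ elements. Therefore
\[
|A\cap[1,y]|\ \ge\ \frac{R-1}{2^i}\ \ge\ \frac{y}{4C_1}.
\]

Schnirelmann's theorem (\cite{nathanson}, Chapter~7) states the following. If a set of non-negative integers contains~$0$, and has at least~$\alpha y$ elements in~$[1,y]$ for every integer~$y\ge1$, where~$\alpha>0$, then every non-negative integer is a sum of~$h$ of its elements, with~$h$ depending only on~$\alpha$. We apply this to the union of~$A$ with the integers greater than~$Y$. We obtain an absolute~$h$ such that~$hA$ contains~$0,1,\ldots,Y$. By Lemma~\ref{orders}, there is then an absolute integer~$C_2\ge h$ such that
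\[
\{0,1,\ldots,R\}\subseteq S_{C_2k_0,\,C_2s_0}.
\]

Finally we choose~$k_0=\lfloor k/C_2\rfloor$ and~$s_0=\lfloor s/(2C_2)\rfloor$. If~$C$ is large enough, these satisfy the conditions imposed above. The set on the right is contained in~$S_{k,s}$, and Lemma~\ref{rank} gives~$R\gg\mu(s+1)k^2$.\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{hecke}.}
By Lemma~\ref{rank}, we may identify~$W=\bigoplus_{j\le k}S_j(\Gamma)$ with a space of $q$-expansions. Let~$\Lambda=W\cap\Z[[q]]$. This lattice spans~$W$, and it is a direct summand of~$D_{k,0}$.

We have~$a_1(T_mf)=a_m(f)$ for all~$f\in W$. Thus~$T\mapsto a_1\circ T$ defines a map
\[
H_k\longrightarrow\mathrm{Hom}(\Lambda,\Z)
\]
which sends~$T_m$ to~$a_m$. It is injective, because~$a_1\circ T=0$ implies that~$a_m(Tf)=a_1(TT_mf)=0$ for all~$m$ and~$f$. For~$n$ as in part~1 of Theorem~\ref{main}, the restriction of~$t_n$ to~$\Lambda$ has a left inverse. So~$a_1,\ldots,a_n$ generate~$\mathrm{Hom}(\Lambda,\Z)$. Hence the map is an isomorphism, and~$T_1,\ldots,T_n$ generate~$H_k$.

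For the second statement, note that~$\Delta\cdot D_{k-12,0}\subseteq\Lambda$ and that~$\Delta/q$ is a unit of~$\Z[[q]]$. Part~2 of Theorem~\ref{main} shows that~$(a_1,\ldots,a_n):\Lambda\to\Z^n$ is surjective for~$n\le c\mu(k-12)^2$. These functionals therefore extend to a basis of~$\mathrm{Hom}(\Lambda,\Z)$. The corollary follows on adjusting the constants.\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{overconvergent}.}
Let~$E$ be~$E_{p-1}$ if~$p\ge5$, $E_4$ if~$p=2$ and~$E_6$ if~$p=3$. Then~$E\equiv1\pmod p$. We recall the Katz expansion (\cite{katz}, Section~2.6, and~\cite{vonk} for~$p=2,3$). After raising the tame level if necessary, an overconvergent form of integral weight can be written as
\[
F=\sum_{i\ge0}b_iE^{-i}.
\]
Here the~$b_i$ are classical forms of a fixed level and of weight~$O(i+1)$. There are an~$\varepsilon>0$ and an integer~$e\ge0$ such that all the coefficients of~$b_i$ have valuation at least~$\varepsilon i-e$. A classical form has such an expansion with one term.

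Choose~$\Gamma=\Gamma_1(N)$ so that all the classical forms which occur for~$F_1,\ldots,F_r$ have level~$\Gamma$. Put~$D_k=D_{k,0}\otimes\OO$. By Theorem~\ref{main}, this is the set of all series in~$Q_{k,0}\otimes\C_p$ with coefficients in~$\OO$.

Let~$F$ be one of the~$F_i$, and let~$j\ge1$. Modulo~$p^j$ it is congruent to the finite sum
\[
G_j=\sum_{0\le i\le(j+e)/\varepsilon}b_i\sum_{0\le l<j+e}\binom{-i}{l}(E-1)^l.
\]
This has coefficients in~$\OO$ because~$F$ does. So~$G_j\in D_{bj}$, for an integer~$b$ which depends only on~$p$ and~$F_1,\ldots,F_r$. Setting~$R_0=G_1$ and~$R_i=(G_{i+1}-G_i)/p^i$ for~$i\ge1$, we obtain
\[
F=\sum_{i\ge0}p^iR_i,\qquad R_i\in D_{b(i+1)}.
\]
We expand a product of at most~$m$ such series and discard the terms divisible by~$p^j$. What remains lies in~$D_{b(m+j)}$. Hence~$P(F_1,\ldots,F_r)$ is congruent modulo~$p^j$ to an element of~$D_{b(m+j)}$, and we apply~\eqref{valuation} to that element.\qed

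\section{Necessary conditions on sets of integers}

It remains to prove Theorem~\ref{sets}. We will estimate in two ways the measure of the set on which the Fourier transform of~$A+A$ is nearly as large as possible.

Write~$e(x)=\exp(2\pi\sqrt{-1}\,x)$ and~$A'=A+A$. Since~$0\in A$, we have~$|A|\le|A'|\le8L|A|$. Put~$\eta=1/(64L)$, and define
\[
\beta(\theta)=\frac1{|A'|}\sum_{y\in A'}e(y\theta),
\qquad
\Omega=\bigl\{\theta\in[-\tfrac12,\tfrac12]:\ |\beta(\theta)|\ge1-\eta\bigr\}.
\]

We first show that~$\Omega$ is not too small. The Fourier coefficients of~$\beta^h$ are non-negative, have sum~$1$, and are supported on~$2hA$. Parseval's identity and the Cauchy--Schwarz inequality give
\[
\int_{-1/2}^{1/2}|\beta|^{2h}\,d\theta\ \ge\ \frac1{|2hA|}\ \ge\ \frac1{8Lh^3|A|}.
\]
The complement of~$\Omega$ contributes at most
\[
(1-\eta)^{2h-2}\int_{-1/2}^{1/2}|\beta|^2\,d\theta
=\frac{(1-\eta)^{2h-2}}{|A'|}\le\frac{(1-\eta)^{2h-2}}{|A|}.
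\]
We fix~$h$, depending only on~$L$, such that~$(1-\eta)^{2h-2}\le1/(16Lh^3)$. As~$|\beta|\le1$, we conclude that
\begin{equation}
\label{lower}
\mathrm{meas}(\Omega)\ \ge\ \frac1{16Lh^3|A|}.
\end{equation}

We now show that~$\Omega$ lies in a short interval. Let~$\theta\in\Omega$, and put~$\omega=\beta(\theta)/|\beta(\theta)|$. Then
\[
\sum_{y\in A'}|e(y\theta)-\omega|^2=2|A'|\,(1-|\beta(\theta)|)\le2\eta|A'|.
\]
Let~$a\in A$. For every~$x\in A$, both~$x$ and~$x+a$ lie in~$A'$. Therefore
\begin{eqnarray*}
|A|\cdot|e(a\theta)-1|^2&=&\sum_{x\in A}|e((x+a)\theta)-e(x\theta)|^2\\
&\le&2\sum_{x\in A}|e((x+a)\theta)-\omega|^2+2\sum_{x\in A}|e(x\theta)-\omega|^2\\
&\le&8\eta|A'|\ \le\ |A|.
\end{eqnarray*}
So~$|e(a\theta)-1|\le1$. This means that~$a\theta$ is within~$1/6$ of an integer, for every~$a\in A$.

We claim that the real numbers~$x_i\theta$ all satisfy~$|x_i\theta|\le1/6$. This holds for~$i=0$, because~$x_0=1$ and~$|\theta|\le1/2$. If it holds for~$i$, then
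\[
|x_{i+1}\theta|\le2|x_i\theta|\le1/3.
\]
The integer nearest to~$x_{i+1}\theta$ is then~$0$, and so~$|x_{i+1}\theta|\le1/6$. This proves the claim. Taking~$i=t$, we find that
\begin{equation}
\label{upper}
\mathrm{meas}(\Omega)\ \le\ \frac1{3x_t}.
\end{equation}

Comparing~\eqref{lower} with~\eqref{upper} gives~$x_t\le\frac{16}{3}Lh^3|A|$. This proves Theorem~\ref{sets}, and completes the proofs of Theorem~\ref{main} and its corollaries.\qed

\section{Acknowledgements}

The way in which the large values of a Fourier transform are handled in the last section is a standard device of additive combinatorics; see Green and Ruzsa~\cite{green-ruzsa}, and Sanders~\cite{sanders} for sets of polynomial growth. Replacing a space of power series by its set of leading exponents is the basic construction in the theory of Newton--Okounkov bodies~\cite{kaveh-khovanskii}.

\end{document}
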